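# Magneto-Transport in a Chiral Fluid with Two-Body Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the longitudinal magneto-conductivities of a degenerate Weyl fluid ($T\ll\mu$) to second order in the magnetic field, with a microscopic two-body collision integral added to the relaxation time term. The collision integral is built from the exact Landau states, so it contains all quantum corrections of this order. We evaluate it in closed form and solve the kinetic equation for any ratio of the collision time to the relaxation time. The field always lowers the intrinsic conductivity of the fluid; in the hydrodynamic limit the relative change is $-0.098\,e^2B^2/\mu^4$. The Ward identities survive the collisions, but the Wiedemann-Franz law for the $B^2$ terms does not. Their Lorenz ratio is given by an explicit function which lies between one and three times the Sommerfeld value.

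## 1 Introduction

The anomalies of a quantum field theory leave traces in the transport of the fluid it describes [1]. For weakly coupled Weyl fermions they are captured by chiral kinetic theory [2]. Their best known dissipative consequence is a conductivity along the magnetic field which grows as $B^2$ [3].

An effect of order $B^2$ is sensitive to every second order quantum correction. This was stressed by Abbasi, Taghinavaz and Tavakol [4], who computed the three longitudinal conductivities of a relativistic Weyl fluid at $T\ll\mu$ in the relaxation time approximation. They found that the $B^2$ terms obey a set of Ward identities and the Wiedemann-Franz law. They also suggested that side jumps modify the scattering time. Such a suggestion cannot be tested while that time is put in by hand.

The second order theory is by now well developed for free particles [5–7], while the collision term of chiral kinetic theory is known with its first order corrections [8]. Calculations at order $B^2$ that go beyond a single relaxation time use phenomenological rates [9], or treat elastic impurity scattering semiclassically [10]. Kinetic equations on Landau levels have been solved for gauge theories in strong fields [11]. Hydrodynamics fixes the part of the conductivities carried by conserved charges, but it takes the intrinsic conductivity as an input [12, 13]. To our knowledge, the $B^2$ correction to a two-body collision integral has not been included in any calculation of these conductivities.

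In this paper we include it. We add to the model of [4] the Lorentz invariant contact interaction of a Weyl fermion. In position space the sums over Landau levels then collapse to integrals of elementary functions. The remaining equation in energy is of the type solved at zero field in [14, 15]. The results are the closed formula (2.16) for the intrinsic magneto-conductivity, its bounds (2.17), its hydrodynamic value (2.19), and the three conductivities (3.3). When the interaction is switched off, they reduce to those of [4] multiplied by $2/3$, a factor that we trace to the equation of state.

In §2 we construct and solve the kinetic equation. In §3 we obtain the three conductivities from the Ward identities and compare with earlier work. We conclude in §4. The integrals are done in the appendices.

## 2 Transport in Kinetic Theory with Collisions

### 2.1 Landau levels and the collision integral

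We consider right-handed fermions with

$$
H=\int d^3r\,\Big[\Psi^\dagger H_0\Psi+g\,\Psi_\uparrow^\dagger\Psi_\downarrow^\dagger\Psi_\downarrow\Psi_\uparrow\Big],\qquad H_0=\boldsymbol\sigma\cdot(-i\nabla-e\mathbf A),
\tag{2.1}
$$

and $0<g\mu^2\ll1$. The quartic term is the only non-derivative four-fermion interaction of one Weyl field. The magnetic field points along $z$, and $b=eB>0$.

Let $k$ be the momentum along the field. The levels are $\epsilon=\pm\sqrt{k^2+2Nb}$ for $N\ge1$ and $\epsilon=k$ for $N=0$. In all of them the velocity is $v=k/\epsilon$.

A uniform electric field $E$ and a thermal force $\zeta=-\partial_zT/T$ along $z$ produce a deviation $\delta f=-f'(\epsilon)\,\phi(\epsilon,k)$ from the Fermi distribution $f$. The linearized kinetic equation is

$$
(\tau^{-1}+C)\,\phi=eE\,v+\zeta\,q,\qquad q=(\epsilon-\mu)v .
\tag{2.2}
$$

Here $\tau$ is the relaxation time of [4]. With $\langle\phi,\phi'\rangle=\mathrm{Vol}^{-1}\sum(-f')\phi\phi'$, the golden rule gives

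$$
\langle\phi,C\phi'\rangle=\frac{\pi}{4T\,\mathrm{Vol}}\sum_{1234}|V_{12,34}|^2\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,f_1f_2(1-f_3)(1-f_4)\,\Delta\phi\,\Delta\phi',
\tag{2.3}
$$

where $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. The matrix element is

$$
V_{12,34}=g\int d^3r\,(\xi_3\wedge\xi_4)^*(\xi_1\wedge\xi_2),\qquad \xi\wedge\xi'=\xi_\uparrow\xi'_\downarrow-\xi_\downarrow\xi'_\uparrow .
$$

The $\xi_i$ are the exact eigenspinors of $H_0$. Berry curvature, magnetic moment and side-jump effects are therefore included without being introduced separately.

Writing $\mathcal G=(\tau^{-1}+C)^{-1}$, the conductivities defined in [4] are

$$
\sigma_L=e^2\langle v,\mathcal Gv\rangle,\qquad T\alpha_L=e\langle q,\mathcal Gv\rangle,\qquad T\kappa_L=\langle q,\mathcal Gq\rangle .
\tag{2.4}
$$

As in [4], we compute the Taylor coefficient of $B^2$, at leading order in $T/\mu$. Quantum oscillations and terms of order $e^{-\mu/T}$ are omitted.

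Collisions conserve $1$, $\epsilon$ and $k$. Let $\Pi$ project on these three functions, and let $\tilde q=q-\Pi q$. Then

$$
T\kappa_L=\tau\langle q,\Pi q\rangle+\mathcal K,\qquad \mathcal K=\max_\phi\Big[2\langle\tilde q,\phi\rangle-\langle\phi,(\tau^{-1}+C)\phi\rangle\Big].
\tag{2.5}
$$

Since $v=(k-q)/\mu$, the part of $\sigma_L$ that is not carried by conserved charges is $\sigma_Q=e^2\mathcal K/\mu^2$. We call it the intrinsic conductivity.

Let $n$, $s$ and $w=Ts+\mu n$ be the densities of particle number, entropy and enthalpy. Integration by parts in $k$ gives

$$
\langle k,v\rangle=n,\qquad\langle k,q\rangle=Ts,\qquad\langle k,k\rangle=w .
\tag{2.6}
$$

Only the chiral level contributes to the other two overlaps, which are $\langle q,1\rangle=0$ and $\langle q,\epsilon-\mu\rangle=bT^2/12$. With $\langle\epsilon-\mu,\epsilon-\mu\rangle\simeq\mu^2T^2/6$ and $x=(\epsilon-\mu)/T$, we find

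$$
\langle q,\Pi q\rangle=\frac{T^2s^2}{w}\bigg|_{B=0}+\frac{b^2T^2}{24\mu^2},\qquad \tilde q=Tx\Big(\frac k\mu-\frac b{2\mu^2}\Big)+O\Big(\frac{T^2}{\mu}\Big).
\tag{2.7}
$$

The overlaps among $1$, $\epsilon-\mu$ and $k$ change the first expression only at order $b^2T^4/\mu^4$. Its $b^2$ term is the anomalous term found in [12, 13]. It remains to compute $\mathcal K$.

### 2.2 Quantum corrections to the spectral function

The kernel of $\delta(\epsilon-H_0)$ is the Schwinger phase times a matrix $a_0+\mathbf a\cdot\boldsymbol\sigma$. This matrix depends only on the separation $\mathbf r=(\mathbf r_\perp,z)$, and we write $\rho=|\mathbf r_\perp|$.

For $\epsilon>0$ we have $\delta(\epsilon-H_0)=(\epsilon+H_0)\,\delta(\epsilon^2-H_0^2)$. Without its phase, the heat kernel of $H_0^2$ is [16]

$$
(4\pi t)^{-3/2}\,bt\,(\coth bt+\sigma_z)\exp\Big(-\frac{z^2}{4t}-\frac{b\rho^2}{4}\coth bt\Big).
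$$

We expand in $b$ and invert the Laplace transform, under which $t\to\partial\equiv\partial/\partial(\epsilon^2)$. This gives

$$
a_0+\mathbf a\cdot\boldsymbol\sigma=\Big[\epsilon+\boldsymbol\sigma\cdot\Big(-i\nabla-\frac b2\hat{\mathbf z}\times\mathbf r\Big)\Big]\Big[1+b\sigma_z\partial+\frac{b^2}3\partial^2-\frac{b^2\rho^2}{12}\partial\Big]\frac{\sin\epsilon r}{4\pi^2r}+O(b^3).
\tag{2.8}
$$

In units $\epsilon=1$, with the factor $\epsilon^2/4\pi^2$ removed and $j_l=j_l(r)$ the spherical Bessel functions,

$$
\begin{aligned}
a_0&=j_0+\frac{ib}2\,z\,j_0-b^2\Big[\frac{r\sin r+\cos r}{12}+\frac{\rho^2\cos r}{24}\Big],\\
\mathbf a&=ij_1\hat{\mathbf r}+\frac b2\cos r\;\hat{\mathbf z}+ib^2\Big[\Big(\frac{\cos r}{12}-\frac{\rho^2j_0}{24}\Big)\mathbf r-\frac{\cos r}6\,\mathbf r_\perp\Big].
\end{aligned}
\tag{2.9}
$$

A factor of $k$ in a sum over states becomes $\hat k=-i\partial_z$ acting on $a$. The inner product of two functions $u(k)$, $u'(k)$ on an energy shell is therefore $\nu M[u,u']$, where

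$$
\nu=\frac{\epsilon^2}{2\pi^2},\qquad M[u,u']=u(\hat k)\,u'(\hat k)\,a_0\big|_{\mathbf r=0}.
$$

The averages of $1$, $k$, $k^2$ and $k^3$ are $1-b^2/12$, $b/2$, $1/3+b^2/12$ and $b/2$.

### 2.3 The collision integral at low temperature

Let $a\cdot a'=a_0a_0'-\mathbf a\cdot\mathbf a'$. Summing $(\xi_1\wedge\xi_2)(\mathbf r_1)\,(\xi_1\wedge\xi_2)^*(\mathbf r_2)$ over two energy shells gives $2\,a_1\cdot a_2$ times two Schwinger phases. These phases cancel between the incoming and the outgoing pair. Hence, for any polynomial $X(k_1,\dots,k_4)$ and at fixed energies,

$$
\frac1{\mathrm{Vol}}\sum|V_{12,34}|^2X=4g^2\int d^3r\;X\,(a_1\cdot a_2)(a_3\cdot a_4)^*,
\tag{2.10}
$$

where $k_i$ acts as $\hat k$ on $a_i$ before conjugation.

At order $b^2$ the integrand does not decay, so the limit $\epsilon_i\to\mu$ needs care. We show in Appendix A that the singular terms drop out of (2.3). What remains is the finite part of (2.10) at equal energies, with relative errors $O(T/\mu)$.

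We set $\mu=1$ until (2.16), and define

$$
[\![Y]\!]=\frac1\pi\,\mathrm{f.p.}\!\int_0^\infty r^2dr\int\frac{d\Omega}{4\pi}\,Y,\qquad W[X]=[\![X\,(a\cdot a)(a\cdot a)^*]\!].
$$

With $k_+=k_1+k_2=k_3+k_4$, the moments that we need are (Appendix B)

$$
\begin{gathered}
W[1]=\tfrac8{15}+O(b^2),\qquad W[k_+]=\tfrac49b,\qquad W[k_+^3]=\tfrac{16}{75}b,\qquad W[k_+k_1k_2]=-\tfrac4{45}b,\\
W[k_+^2]=\tfrac{32}{315}+\tfrac4{15}b^2,\qquad W[k_1k_2]=-\tfrac8{63}+\tfrac15b^2 .
\end{gathered}
\tag{2.11}
$$

Now take $\phi=\psi(x)u(k)$ with $\psi$ odd, like the source in (2.7). In the variables $y=(x_1,x_2,-x_3,-x_4)$ the Fermi factors become $\prod_i(2\cosh\frac{y_i}2)^{-1}$, and $\Delta\phi=\sum_i\psi(y_i)u_i$. The standard energy integrals then give

$$
\langle\psi u,(\tau^{-1}+C)\psi'u'\rangle=\frac\nu{\tau_0}\Big\{\eta\,(\psi,\psi')\,M[u,u']+(\psi,\Gamma\psi')\,O[u,u']-(\psi,K\psi')\,I[u,u']\Big\}.
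\tag{2.12}
$$

The constants are

$$
\frac1{\tau_0}=\frac{g^2\mu^3T^2}{30\pi^3},\qquad\eta=\frac{\tau_0}\tau ,
$$

and $\tau_0/\pi^2$ is the zero-field collision time at the Fermi level. The energy product and operators are

$$
(\psi,\psi')=\int\frac{\psi\psi'\,dx}{4\cosh^2\frac x2},\qquad\Gamma=\pi^2+x^2,\qquad(K\psi)(x)=\cosh\tfrac x2\int dx'\,\frac{x-x'}{\sinh\frac{x-x'}2}\,\frac{\psi(x')}{\cosh\frac{x'}2}.
$$

The loss and gain forms are

$$
O[u,u']=\tfrac{15}8W[u_1u_1'],\qquad I[u,u']=\tfrac{15}8W[u_1(u_2'+u_3'+u_4')].
$$

Momentum conservation reduces them to (2.11):

$$
\begin{aligned}
W[k_1^2]&=\tfrac12W[k_+^2]-W[k_1k_2], & W[k_1(k_2+k_3+k_4)]&=\tfrac12W[k_+^2]+W[k_1k_2],\\
W[k_1^3]&=\tfrac12W[k_+^3]-\tfrac32W[k_+k_1k_2], & W[k_1^2(k_2+k_3+k_4)]&=W[k_1^3]+W[k_+k_1k_2].
\end{aligned}
$$

With $P_2=(3k^2-1)/2$ we obtain Table 1.

| $u,u'$ | $M$ | $O$ | $I$ |
|---|---|---|---|
| $1,1$ | $1$ | $1$ | $3$ |
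| $P_2,P_2$ | $1/5$ | $1/5$ | $1/7$ |
| $k,1$ | $b/2$ | $5b/12$ | $5b/4$ |
| $k,P_2$ | $b/2$ | $7b/15$ | $-b/5$ |
| $k,k$ | $1/3+b^2/12$ | $1/3-b^2/8$ | $-1/7+5b^2/8$ |

*Table 1: Angular matrix elements. The first two rows are needed only at $b=0$.*

Functions even in $x$ are driven only at relative order $T/\mu$. Their only zero modes are $1$ and $k$, to which $\tilde q$ is exactly orthogonal. They therefore do not contribute at our order, however large $\tau$ is.

### 2.4 Solving the kinetic equation

At $b=0$, the harmonics $l=0,1,2$ are governed by the operators

$$
L_0=\eta+\Gamma-3K,\qquad L_1=\eta+\Gamma+\tfrac37K,\qquad L_2=\eta+\Gamma-\tfrac57K .
\tag{2.13}
$$

The zero-field solution is $\phi=T\tau_0\,\psi k$, with $\psi=L_1^{-1}x$.

Its first correction contains only the harmonics $1$ and $P_2$. To see this, test the residual of the kinetic equation against $u(k)$ at fixed energy. The result has the form $\int d^3p\,u(p_z)\,\hat a\cdot Y$. Here

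$$
\hat a\propto(1,\mathbf p)\,\delta(1-p^2)+b\,(p_z,\hat{\mathbf z})\,\delta'(1-p^2)
$$

is the Fourier transform of (2.9). The vector $Y=Y^{(0)}+bY^{(1)}$ collects the source, the $\tau$ term and the other three particles.

By rotational covariance, $Y^{(0)}$ is linear in the direction of the force, and $Y^{(1)}$ is bilinear in that direction and the direction of $\mathbf B$. After integration over $\mathbf p_\perp$, the residual at order $b$ is thus an even quadratic polynomial in $k$, plus end-point terms at $k=\pm1$ that come from $\delta'$. At the end points $(p_z,\hat{\mathbf z})=\pm(1,\mathbf p)$. These terms are therefore proportional to the zeroth order residual, and they vanish.

It follows that the trial function $\phi=T\tau_0[\psi k+b(\psi_0+\psi_2P_2)]$ can be chosen correct up to $O(b^2)$. The variational formula (2.5) then gives $\mathcal K$ up to $O(b^4)$. We write

$$
\mathcal K=\nu T^2\tau_0\,(\Phi_0+b^2\Phi_2).
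\tag{2.14}
$$

The overlaps of the source $k-b/2$ with $1$, $k$ and $P_2$ are $0$, $1/3-b^2/6$ and $b/2$. Using Table 1 and maximizing over $\psi_0$ and $\psi_2$, we find $\Phi_0=\frac13(x,\psi)$ and

$$
\Phi_2=-\tfrac13(x,\psi)-\Big(\psi,\big[\tfrac\eta{12}-\tfrac18\Gamma-\tfrac58K\big]\psi\Big)+(h_0,L_0^{-1}h_0)+5\,(h_2,L_2^{-1}h_2),
\tag{2.15}
$$

where

$$
\begin{aligned}
h_0&=-\big[\tfrac\eta2+\tfrac5{12}\Gamma-\tfrac54K\big]\psi=-\tfrac1{12}(5L_0+\eta)\psi,\\
h_2&=\tfrac x2-\big[\tfrac\eta2+\tfrac7{15}\Gamma+\tfrac15K\big]\psi=\tfrac1{30}(x-\eta\psi).
\end{aligned}
$$

Eliminating $\Gamma\psi$ by means of $L_1\psi=x$, we arrive at

$$
\boxed{\;\Phi_2=-\frac5{144}(x,\psi)-\frac{5\eta}{36}(\psi,\psi)-\frac1{42}(\psi,K\psi)+\frac{\eta^2}{144}(\psi,L_0^{-1}\psi)+\frac1{180}\big(x-\eta\psi,\,L_2^{-1}(x-\eta\psi)\big).\;}
\tag{2.16}
$$

All three operators are diagonal in one explicit basis (Appendix C), so (2.16) is a complete solution for every $\eta$. Restoring $\mu$, the intrinsic conductivity is

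$$
\sigma_Q=\frac{15\pi e^2}{g^2\mu^3}\Big(\Phi_0+\Phi_2\frac{e^2B^2}{\mu^4}\Big).
$$

### 2.5 The intrinsic magneto-conductivity is negative

On odd functions $0\le K\le\Gamma/3$ (Appendix C). Put $C_1=\Gamma+\frac37K$. Then

$$
L_0\ge\eta,\qquad L_0\le L_1,\qquad L_2\ge\tfrac23C_1,\qquad K\le\tfrac7{24}C_1 .
$$

Let $A=(x,\psi)=3\Phi_0$ and $\eta(\psi,\psi)=\beta A$. Since $x-\eta\psi=C_1\psi$, we have $(\psi,C_1\psi)=(1-\beta)A$ and $0\le\beta\le1$.

For an upper bound, note that the third term of (2.16) is negative, the fourth is at most $\beta A/144$, and the fifth is at most $(1-\beta)A/120$. Hence

$$
\Phi_2\le\Big(-\frac5{144}+\frac1{120}\Big)A=-\frac{19}{720}A .
$$

For a lower bound, the third term is at least $-(1-\beta)A/144$ and the fifth is positive. The Cauchy-Schwarz inequality and $(\psi,L_0\psi)\le A$ show that the fourth is at least $\beta^2A/144$. Hence

$$
\Phi_2\ge\frac{-6-19\beta+\beta^2}{144}\,A\ge-\frac A6 .
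$$

Thus, for every ratio of the two times,

$$
\boxed{\;-\frac12\le\frac{\Phi_2}{\Phi_0}\le-\frac{19}{240}.\;}
\tag{2.17}
$$

In the hydrodynamic limit $\eta\to0$, the second and fourth terms of (2.16) vanish. The others are expressed through

$$
S(\lambda)=\big(x,(\Gamma-\lambda K)^{-1}x\big)=\sum_{m=2,4,\dots}\frac{2m+1}{m(m+1)\,[m(m+1)-2\lambda]}.
$$

We obtain

$$
\Phi_0=\tfrac13S(-\tfrac37),\qquad\Phi_2=-\tfrac5{144}S(-\tfrac37)-\tfrac1{42}S'(-\tfrac37)+\tfrac1{180}S(\tfrac57).
\tag{2.18}
$$

The $m=2$ terms alone give $\Phi_2/\Phi_0=-1/10$. The full sums are $S(-\frac37)=0.1590$, $S'(-\frac37)=0.0380$ and $S(\frac57)=0.2230$, so that

$$
\boxed{\;\sigma_Q=2.50\,\frac{e^2}{g^2\mu^3}\Big(1-0.098\,\frac{e^2B^2}{\mu^4}\Big),\qquad\tau\gg\tau_0.\;}
\tag{2.19}
$$

The relative correction does not depend on the coupling.

## 3 Ward Identities and the Three Conductivities

### 3.1 The identities in the presence of collisions

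Momentum conservation gives $\mathcal Gk=\tau k$. Together with $k=q+\mu v$, (2.4) and (2.6), this implies

$$
T\alpha_L=e\tau n-\frac\mu e\,\sigma_L,\qquad T\kappa_L=\tau(w-2\mu n)+\frac{\mu^2}{e^2}\,\sigma_L .
\tag{3.1}
$$

These are the identities of [4]. They hold for (2.2) at any $B$, $T$ and collision rate, so $\kappa_L$ determines the other two conductivities.

Let $\delta$ denote the term of order $B^2$. The average of $k^2$ found in §2.2, inserted in (2.6), gives

$$
\delta n=\frac{b^2}{24\pi^2\mu}\Big(1+\frac{\pi^2T^2}{3\mu^2}\Big),\qquad\delta s=-\frac{b^2T}{72\mu^2}.
\tag{3.2}
$$

Combining (2.5), (2.7), (2.14), (3.1) and (3.2), we find

$$
\boxed{\;
\begin{aligned}
\delta\kappa_L&=\varrho\,\frac{\tau T\,e^2B^2}{72\mu^2},\qquad\delta\alpha_L=-(1+\varrho)\,\frac{e\tau T\,e^2B^2}{72\mu^3},\\
\delta\sigma_L&=e^2\tau\,\frac{e^2B^2}{24\pi^2\mu^2}\Big[1+(2+\varrho)\frac{\pi^2T^2}{3\mu^2}\Big],\qquad\varrho=3+\frac{36}{\pi^2}\,\eta\,\Phi_2(\eta).
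\end{aligned}\;}
\tag{3.3}
$$

### 3.2 The Wiedemann-Franz law

At low temperature, the Lorenz ratio of the magneto-conductivities is

$$
\frac{\delta\kappa_L}{T\,\delta\sigma_L}=\varrho\,\frac{\pi^2}{3e^2}.
$$

Since $L_1>\eta$ and $(x,x)=\pi^2/3$, we have $A<\pi^2/3\eta$. The bounds (2.17) then give

$$
1<\varrho<3
\tag{3.4}
$$

for every finite, non-zero $\eta$. The law is therefore violated at any non-zero collision rate. The total $\delta\kappa_L$ nevertheless remains positive, because the anomalous term in (2.7) outweighs the negative intrinsic one.

For rare collisions we expand (2.16) in $1/\eta$. Using $Kx=\Gamma x/3$ and $(x,\Gamma x)=4\pi^4/5$, we get

$$
\Phi_2=-\frac{\pi^2}{18\eta}+\frac{4\pi^4}{15\eta^2}+\dots
$$

For frequent collisions we use (2.18). In terms of the collision time $\tau_c=\tau_0/\pi^2$,

$$
\varrho=1+\frac{48}5\frac\tau{\tau_c}+\dots\quad(\tau\ll\tau_c),\qquad\varrho=3-0.187\,\frac{\tau_c}\tau+\dots\quad(\tau\gg\tau_c).
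\tag{3.5}
$$

Both bounds in (3.4) are thus sharp.

### 3.3 Comparison with earlier results

| | unit | Ref. [4] | $g=0$ | any $\tau/\tau_0$ | $\tau\gg\tau_0$ |
|---|---|---|---|---|---|
| $\delta\sigma_L$ | $e^2\tau b^2/\pi^2\mu^2$ | $1/16$ | $1/24$ | $1/24$ | $1/24$ |
| $\delta\alpha_L$ | $e\tau Tb^2/\mu^3$ | $-1/24$ | $-1/36$ | $-(1+\varrho)/72$ | $-1/18$ |
| $\delta\kappa_L$ | $\tau Tb^2/\mu^2$ | $1/48$ | $1/72$ | $\varrho/72$ | $1/24$ |

*Table 2: Longitudinal magneto-conductivities at leading order in $T/\mu$.*

Without collisions, our coefficients are $2/3$ of those of [4]. At $T=0$ the identities (3.1) force $\sigma_L=e^2\tau n/\mu$, so the difference lies in the density. Ref. [4] obtains $\delta n=b^2/16\pi^2\mu$ from a corrected dispersion combined with the first order phase space measure. The full spectral function gives (3.2), in agreement with the second order Wigner function of [6]. The $g=0$ column thus follows from known free-particle results, and we do not claim it as new.

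The last column is fixed by the conservation laws and (3.2). If only the anomalous terms are kept, one has $\delta\sigma_L=e^2\tau b^2/8\pi^2\mu^2$, and the Wiedemann-Franz law holds as in [12]. When momentum relaxes at the same rate as charge and energy, the field also lowers the momentum contribution to $\sigma_L$ by $e^2\tau b^2/12\pi^2\mu^2$. This produces the factor of three.

The function $\varrho(\eta)$ and the coefficient in (2.19) require the microscopic collision integral. Suppose it were replaced by a field independent rate times $1-\Pi$, a model of the kind used in [9]. Then $\sigma_Q$ would be proportional to $\langle\tilde q,\tilde q\rangle\propto1-b^2/2\mu^4$, which overestimates the effect in (2.19) by a factor of about five.

Equivalently, the effective collision time of the hydrodynamic fluid grows by a fraction $0.40\,e^2B^2/\mu^4$. For two-body collisions this answers the question raised in [4]: the quantum corrections do change the scattering time, they lengthen it, and the change is quadratic in the field.

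## 4 Summary and Outlook

We have computed the $B^2$ terms of the longitudinal conductivities of an interacting Weyl fluid, including the second order correction to the two-body collision integral. That correction is summarized by the rational numbers in Table 1. They lead to the solution (2.16), a negative intrinsic magneto-conductivity, and a Lorenz ratio between one and three times the Sommerfeld value. No infrared cut-off was needed.

The calculation is done within weak coupling kinetic theory, for one chirality with a contact interaction, and at leading order in $T/\mu$. We have not estimated the terms beyond $B^2$. It would be interesting to add a second chirality, for which the same position space method should apply, and to treat gauge boson exchange, for which Appendix A would have to be redone.

## A The long-distance part of the collision integral

By (2.8), each $a_i$ is a sum of two waves,

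$$
a_i=\sum_\pm e^{\pm iS_i}\mathcal A_i^\pm,\qquad S_i=\epsilon_ir-\frac{b^2\rho^2r}{24\epsilon_i},
$$

whose amplitudes are Laurent polynomials in $r$. The cubic term in $S_i$ describes the bending of the trajectory. Its role in interaction effects was emphasized, in two dimensions, in [17].

Give $r$ degree $1$ and $b$ degree $-1$. The amplitudes then have the following properties.

- The degree of $\mathcal A^\pm$ is at most $-1$.
- Up to an overall factor, its leading part depends on the energy only through $br/\epsilon_i$.
- Its leading part is a null vector, because at this degree the Weyl equation says that a non-zero matrix annihilates it.
- The operator $\hat k$ multiplies the leading part by $\pm\partial_zS_i$, and otherwise lowers the degree.

After the angular average, the radial integrand of (2.10) is an even entire function of $r$. It is a sum of powers of $r$ times $\cos\lambda r$ or $\sin\lambda r$, with $\lambda=\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$. Its integral is half the integral over the real line. Negative powers contribute their finite parts,

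$$
\frac1\pi\,\mathrm{f.p.}\!\int_0^\infty\frac{\cos\lambda r}{r^{2m}}\,dr=\frac{(-1)^m|\lambda|^{2m-1}}{2\,(2m-1)!},\qquad
\frac1\pi\,\mathrm{f.p.}\!\int_0^\infty\frac{\sin\lambda r}{r^{2m+1}}\,dr=\frac{(-1)^m\lambda^{2m}\,\mathrm{sgn}\,\lambda}{2\,(2m)!}.
\tag{A.1}
$$

Non-negative powers give $\delta(\lambda)$ and its derivatives. The terms with $|\lambda|$ near $2\mu$ or $4\mu$ are smooth in the energies. There are two families with small $\lambda$.

**Opposite waves.** Take the signs $(+,-,+,-)$; the other cases follow by symmetry. Then $\lambda=2\omega$, with $\omega=\epsilon_1-\epsilon_3=\epsilon_4-\epsilon_2$.

Including the factor $r^2$, the amplitudes grow at most as $r^{j-2}$ at order $b^j$. Non-decaying terms therefore appear only at order $b^2$. At $\omega=0$, both the leading part of $\Delta\phi$ and the sum of the cubic phases vanish. The coefficients of $r^0$ and $r^1$ are consequently $O(\omega)$ and $O(\omega^3)$. They multiply $\delta(\omega)$ and $\delta'(\omega)$, and drop out exactly.

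The $1/r$ terms give $\mathrm{sgn}\,\omega$. They are absent at order $b^0$. At order $b$ their coefficient vanishes at equal energies, because the leading non-oscillating part of $a\cdot a$ is $(1+ibz)/r^2$, whose modulus has no term linear in $b$.

At order $b^2$ we need only the matrix element between two functions odd in $x$. There the $\mathrm{sgn}\,\omega$ term is odd under $x_i\to-x_i$, while the Fermi weight is even, so it integrates to zero. All higher inverse powers vanish with $\omega$.

**Parallel waves.** For four equal signs, $\lambda=0$ identically. Since the leading amplitudes are null, the leading part of $\mathcal A_1^+\cdot\mathcal A_2^+$ is of relative order $b^2r^2(1/\epsilon_1-1/\epsilon_2)^2$. The same holds for the outgoing pair.

At order $b^2$, the slowest term in the integrand is therefore $1/r$. Its coefficient vanishes at equal energies, and it cancels against the term with all signs reversed. The remaining pure powers have zero finite part.

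We may thus set $\epsilon_i=\mu$, apply (A.1) to the terms with $\lambda=2\mu$ and $4\mu$, and discard all other terms. This is the prescription denoted by $[\![\cdot]\!]$.

## B Radial integrals

Let $c=z/r$. From (2.9),

$$
\begin{aligned}
R\equiv a\cdot a&=R_0+ib\,cR_1+b^2\big[-\tfrac5{12}+(1-c^2)R_2\big],\\
U\equiv(\hat ka)\cdot(\hat ka)&=U_0+ib\,c^3U_1+b^2U_2 .
\end{aligned}
$$

The coefficients are

$$
\begin{gathered}
R_0=j_0^2+j_1^2,\qquad R_1=\frac1r-\frac{\sin2r}{2r^2},\qquad R_2=\frac14+\frac{\cos2r}{12}-\frac{\sin2r}{6r},\\
U_0=-\frac{j_1^2}{r^2}-c^2\Big(R_0-\frac{4j_0j_1}r+\frac{3j_1^2}{r^2}\Big),\qquad U_1=3j_0j_1-rR_0 .
\end{gathered}
$$

With $F_l=j_l/r^l$, $d=\frac{\cos r}{12}-\frac{\rho^2F_0}{24}$ and $d_1=\frac{F_0}{12}-\frac{\rho^2F_1}{24}$, the last coefficient is

$$
U_2=\tfrac14(F_0-z^2F_1)^2+\tfrac14z^2F_0^2-2F_1d-2z^2(F_1-F_2)d+2z^2(F_1-r^2F_2)d_1+\tfrac13z^2\rho^2F_0F_2 .
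$$

Only its angular average is needed:

$$
\bar U_2=\frac7{60}+\frac{\cos2r}{90}-\frac{\sin2r}{15r}+\frac{j_0^2}5 .
$$

The moments are $W[k_+^j]=[\![R^*\hat k^jR]\!]$ and $W[k_+^jk_1k_2]=[\![(\hat k^jR)^*U]\!]$.

**Order $b^0$.** We have $R_0=\int_0^2dp\,p(1-\frac{p^2}4)\,j_0(pr)$, where $p$ is the modulus of the pair momentum. By the orthogonality of the Bessel functions, $\gamma=p/2\in[0,1]$ carries the weight $(1-\gamma^2)^2d\gamma$. Thus $W[1]=8/15$, and the means of $\gamma^2$ and $\gamma^4$ are $1/7$ and $1/21$.

The four momenta lie on a cone of half-angle $\arccos\gamma$, and the azimuths of the two pairs are independent. For the harmonic $P_l$, the ratio $I/O$ is therefore the mean of $P_l(2\gamma^2-1)+2P_l(\gamma)^2$. This equals $3$, $-3/7$ and $5/7$ for $l=0,1,2$. The same weight gives the zero-field values in (2.11).

**Order $b$.** Since $R_1=\int_0^2dp\,j_1(pr)$, for odd $j$ we have

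$$
W[k_+^j]=\frac b{j+2}\int_0^2dp\,p^{j-1}\Big(1-\frac{p^2}4\Big).
$$

Using $R_0'=-4j_1^2/r$ and (A.1),

$$
\frac{W[k_+k_1k_2]}b=\frac45\big[\!\big[j_1^2U_1/r\big]\!\big]+\big[\!\big[U_0\,\partial_z(cR_1)\big]\!\big]=\frac45\Big(-\frac1{10}\Big)-\frac2{225}=-\frac4{45}.
$$

**Order $b^2$.** The two coefficients are

$$
\begin{aligned}
W[k_+^2]^{(2)}&=\big[\!\big[(\partial_z(cR_1))^2\big]\!\big]+\tfrac4{15}\big[\!\big[R_0'(R_2'-2R_2/r)\big]\!\big]=\tfrac15+\tfrac4{15}\cdot\tfrac14=\tfrac4{15},\\
W[k_1k_2]^{(2)}&=[\![R_0\bar U_2]\!]+\tfrac15[\![R_1U_1]\!]-\tfrac5{12}[\![U_0]\!]+[\![(1-c^2)R_2U_0]\!]\\
&=\tfrac{23}{360}+\tfrac15\cdot\tfrac34-0-\tfrac1{72}=\tfrac15 .
\end{aligned}
$$

Each entry follows from (A.1). For example, the oscillating part of $r^2R_1U_1$ is

$$
-\frac{\cos2r}{r^2}-\frac{\sin2r}{2r^3}+\frac{\sin4r}{4r^3}-\frac{\cos4r}{8r^2},
$$

which gives $1+\frac12-1+\frac14=\frac34$.

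**A check.** To this order, the loss rate of a level is a quadratic polynomial in $k$. Table 1, together with $W[1]=\frac8{15}-\frac{b^2}9$, fixes it to be proportional to

$$
1-\tfrac14bk-\tfrac58b^2P_2(k).
$$

The linear coefficient is determined twice, by $O[k,1]$ and by $O[k,P_2]$, with the same result.

The rate of the lowest Landau level can also be computed directly from its wave function:

$$
\big[\!\big[e^{iz-b\rho^2/4}(a_0-a_z)R^*\big]\!\big]=\tfrac8{15}\big(1-\tfrac14b-\tfrac58b^2\big).
$$

This agrees with the polynomial at $k=1$.

## C The energy operators

We follow [14, 15]. Let $\chi(t)$ be the Fourier transform of $\psi(x)/(2\cosh\frac x2)$. On $\chi$, the two operators act as

$$
\Gamma=\pi^2-\partial_t^2,\qquad K=2\pi^2\,\mathrm{sech}^2\pi t .
$$

In particular $K\ge0$.

The equation $(\eta+\Gamma)\psi=\Lambda K\psi$ is a Pöschl-Teller problem. With $\theta=\sqrt{1+\eta/\pi^2}$, its odd solutions are given by Gegenbauer polynomials:

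$$
\chi_j=\mathrm{sech}^\theta(\pi t)\;C_j^{(\theta+1/2)}(\tanh\pi t),\qquad\Lambda_j=\tfrac12(j+\theta)(j+\theta+1),\qquad j=1,3,\dots
$$

Normalizing the corresponding functions $\varphi_j(x)$ by $(\varphi_j,K\varphi_j)=1$, we have

$$
(\eta+\Gamma-\lambda K)^{-1}=\sum_j\frac{\varphi_j\,(\varphi_j,\cdot\,)}{\Lambda_j-\lambda}.
$$

This gives all the inverses in (2.16).

At $\eta=0$ we have $\Lambda=m(m+1)/2$, with $m=j+1$ even. The lowest value is $3$, with eigenfunction $x$, so $K\le\Gamma/3$ on odd functions.

In this case we may take $\chi=\sqrt{1-y^2}\,P_m'(y)$, with $y=\tanh\pi t$. The overlap with $x$ then has modulus $\frac12\int_{-1}^1yP_m'\,dy=1$, and the $\Gamma$-norm squared is $m^2(m+1)^2/(2m+1)$. These values give the series for $S(\lambda)$ in §2.5.
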